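\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\a{\alpha}
\def\la{\lambda}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\CE{\mathcal{E}}
\def\fine{\hfill$\diamondsuit$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Speeds of relaxation for an inelastic Kac model]
{Necessary and sufficient conditions for the speed of relaxation in an inelastic Kac model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast solutions of the inelastic Kac equation approach a symmetric stable law of index $\a\in(0,2)$, with no hypothesis on the initial law. For every regular rate $e^{-bt+o(t)}$ with $0\le b<1$, we give a necessary and sufficient condition on the initial law for the distance from equilibrium to be bounded by a multiple of that rate. The condition is the same for the Kolmogorov and the total variation distance. Convergence is exponential if and only if the difference between the absolute moments of the initial and of the stable law continues analytically, as a function of the order, across the order $\a$. The singularities of the continuation determine the exponent up to the value $1/4$, and not beyond. Finally, we find the greatest possible speed. Unless the even part of the initial law is already stable, it is $\exp\{-t+(18t^2\log t/\pi)^{1/3}(1+o(1))\}$, and this speed is attained.
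\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the dissipative version of Kac's equation proposed by \citet{PT}. The law $\mu_t$ of the velocity of a particle evolves according to
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q(\mu_t,\mu_t),
\end{equation}
where $Q(\mu,\nu)$ is the image of $\mu(dv)\,\nu(dw)\,d\theta/2\pi$, $\theta\in[0,2\pi)$, under the map $c(\theta)v+s(\theta)w$, with
\[
c(\theta)=\cos\theta\,|\cos\theta|^p,\qquad s(\theta)=\sin\theta\,|\sin\theta|^p,\qquad p>0 .
\]
Put $\a=2/(1+p)$. We fix $a>0$ and denote by $\gamma$ the stable law with characteristic function $\exp(-a|\xi|^\a)$. It is a stationary solution of (\ref{eq}).

\citet{BLR} proved that $\mu_t$ converges weakly to $\gamma$ when the even part of $\mu_0$ lies in the domain of normal attraction of $\gamma$. They also bounded the Kolmogorov distance from above, and their bounds are exponential under a power-type condition on the remainder. For more general collision rules, exponential upper bounds were later obtained in Wasserstein metrics by \citet{BLM} and \citet{BP}, and in total variation by \citet{BL}. These works give sufficient conditions for a certain speed. Here we determine exactly which initial laws produce a given speed, and how large the speed can be.

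The rest of this section collects notation and known facts. Section \ref{s2} states the results and compares them with earlier ones. Section \ref{s3} contains the main estimates, and the Appendix derives the theorems from them.

\subsection{McKean's representation and a change of variable}

Let $B=\cos^2\theta$ with $\theta$ uniform, so that $|c(\theta)|^\a=B$ and $|s(\theta)|^\a=1-B$. The density of $B$ is $1/(\pi\sqrt{y(1-y)})$ on $(0,1)$. For $\re z\ge0$ set
\[
k(z)=2E[B^z]=\frac{2\,\Gamma(z+\frac12)}{\sqrt\pi\,\Gamma(z+1)},\qquad \la(z)=1-k(z).
\]
Fourier transforms of symmetric measures will be written as functions of $x=a|\xi|^\a$. In this variable $Q$ becomes the Wild product
\[
(w\circ w')(x)=E\big[w(Bx)\,w'((1-B)x)\big].
\]
Let $\mu_t^*$ be the even part of $\mu_t$, let $\psi_t(x)$ be its Fourier transform, and put
\[
d_t(x)=\psi_t(x)-e^{-x},\qquad u_t(x)=e^x\psi_t(x)-1=e^xd_t(x).
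\]

Start from a single weight $1$, and let each weight $\beta$ split at rate one into $\beta c(\theta)$ and $\beta s(\theta)$, with independent uniform angles. Denote the weights present at time $t$ by $\beta_{1,t},\dots,\beta_{\nu_t,t}$, and expectation over them by $E_t$. Put $m_j=|\beta_{j,t}|^\a$. The following facts go back to \citet{Wild} and \citet{McKean}; for the present model see Sections 1.1 and 2.1 of \citet{BLR}.

\smallskip
($F_1$) {\it The variable $\nu_t$ is geometric with mean $e^t$, $\sum_jm_j=1$, and $E_t\sum_jm_j^z=e^{-t\la(z)}$ for $z\ge0$. The Wild series for the equation $\partial_t\Phi+\Phi=\Phi\circ\Phi$ with datum $\Phi_0$ is $E_t\prod_j\Phi_0(m_jx)$. In particular $\psi_t(x)=E_t\prod_j\psi_0(m_jx)$. Moreover, $\mu_t^*$ solves {\rm(\ref{eq})} and}
\begin{equation}\label{odd}
\mu_t=\mu_t^*+e^{-t}(\mu_0-\mu_0^*).
\end{equation}

\subsection{Facts from Fourier and complex analysis}

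The first two facts are classical.

\smallskip
($F_2$) {\it The density of $\gamma$ is bounded above and below by positive multiples of $(1+|v|)^{-1-\a}$. For $0<\re\zeta<2$,}
\[
\int_0^\infty\frac{1-\cos v\xi}{\xi^{1+\zeta}}\,d\xi=\frac{\pi|v|^\zeta}{2\,\Gamma(1+\zeta)\sin(\pi\zeta/2)} .
\]

($F_3$) (Carlson--Beurling) {\it A function $\Phi\in H^1(\R)$ is the Fourier transform of a function with $L^1$ norm at most $C\|\Phi\|_2^{1/2}\|\Phi'\|_2^{1/2}$.}

\smallskip
The third is the log log theorem of \citet{Lev}, in the form given in Theorem 2.1 of \citet{Log}.

\smallskip
($F_4$) {\it Let $M:(0,\infty)\to[e,\infty)$ be decreasing, with $\int_0^1\log\log M(y)\,dy<\infty$. The functions $F$ that are holomorphic in the square $|\re\zeta|,|\im\zeta|<\delta$ and satisfy $|F(\zeta)|\le M(|\re\zeta|)$ for $\re\zeta\ne0$ are uniformly bounded on compact subsets of the square.}

\section{Statement of the new results}\label{s2}

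For a finite signed measure $\Delta$, let $\|\Delta\|$ be its total variation norm and let $K(\Delta)=\sup_v|\Delta((-\infty,v])|$. Thus $K(\mu_t-\gamma)$ is the Kolmogorov distance from equilibrium. Throughout, \emph{$\mu_0$ is an arbitrary probability measure on $\R$}. Constants may depend on $\mu_0$, and we do not try to compute them.

\subsection{Criterion for a prescribed speed (condition on the characteristic function)}

Let $0\le b<1$. A continuous function $r:[0,\infty)\to(0,\infty)$ is called a \emph{rate of order $b$} if $r(t)\to0$ and, for some $C$ and some $\kappa\in(0,1)$,
\begin{equation}\label{rate}
r(s)\le C\,r(t)\exp\{b(t-s)+|t-s|^\kappa\}\qquad(s,t\ge0).
\end{equation}
This covers every function tending to zero of the form
\[
(2+t)^{c_1}\,(\log(2+t))^{c_2}\exp(-bt+c_3t^{c_4}),\qquad 0<c_4<1 .
\]
So logarithmic, polynomial, stretched exponential and exponential speeds are all included.

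The criterion involves the moment condition
\begin{equation}\label{mom}
\int_\R|v|^{\a\tau}\mu_0(dv)<\infty\qquad\text{for every }\tau\in(0,1),
\end{equation}
and the following polynomial of degree $N$ in the initial datum:
\[
U_{N,t}=\sum_{n=1}^Nu^{(n)}_t,\qquad
u_t^{(n)}(x)=E_t\sum_{j_1<\dots<j_n}u_0(m_{j_1}x)\cdots u_0(m_{j_n}x).
\]
The required degree is fixed by the numbers $\la(2)=1/4$, $\la(3)=3/8$, $\la(4)=29/64,\dots$, which increase to $1$.

\begin{theorem}\label{T1}
Let $r$ be a rate of order $b\in[0,1)$, and let $N$ be the least positive integer with $\la(N+1)>b$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $K(\mu_t-\gamma)=O(r(t))$.
\item[(ii)] $\|\mu_t-\gamma\|=O(r(t))$.
\item[(iii)] Condition {\rm(\ref{mom})} holds and $\sup_{0\le x\le1}|U_{N,t}(x)|=O(r(t))$.
\end{itemize}
\end{theorem}

For $b<1/4$ one has $N=1$, and the criterion is linear: $U_{1,t}(x)=E_t\sum_ju_0(m_jx)$.

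\subsection{Exponential speed (condition on the moments)}

Define the exponent of convergence
\[
\Lambda=\sup\{b\ge0:\ K(\mu_t-\gamma)=O(e^{-bt})\}.
\]
When (\ref{mom}) holds, put
\[
Z(z)=\frac1{\sin(\pi\a z/2)}\int_\R|v|^{\a z}\,(\mu_0-\gamma)(dv)\qquad(0<\re z<1).
\]
Finally, let $\Omega_b=\{z:\ \re z>0,\ \re\la(z)<b\}$. For $0\le b<1$ this is a bounded connected open set, by Lemma \ref{Lk} below.

\begin{theorem}\label{T2}
{\rm(a)} One has $\Lambda>0$ if and only if {\rm(\ref{mom})} holds and $Z$ extends holomorphically to a neighbourhood of $z=1$.

{\rm(b)} Let $0<b\le1/4$. One has $\Lambda\ge b$ if and only if {\rm(\ref{mom})} holds and $Z$ extends holomorphically to $\Omega_b$.

{\rm(c)} For every $b\in(1/4,1)$ there is a $\mu_0$ such that $Z$ extends holomorphically to $\Omega_b$ and $\Lambda=1/4$.
\end{theorem}

No growth condition is imposed on the continuation. The example in (c) also shows that the nonlinear terms in Theorem \ref{T1} cannot be omitted when $b>1/4$.

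As an illustration let $\a=1$ and $q>1$, and let $\mu_0$ give mass $(1-q^{-1})q^{-n}$ to the point $q^n$, $n\ge0$. Then
\[
Z(z)\sin\frac{\pi z}2=\frac{1-q^{-1}}{1-q^{z-1}}-\frac{a^z}{\cos(\pi z/2)} .
\]
The pole at $z=1$ cancels when $a=\pi(1-q^{-1})/(2\log q)$. The remaining poles in $0<\re z<2$ are $1+2\pi in/\log q$, $n\ne0$. Hence this purely atomic datum relaxes exponentially in total variation, and $\Lambda=\re\la(1+2\pi i/\log q)$ whenever this number is less than $1/4$.

\subsection{The greatest possible speed}

It remains to examine the endpoint $b=1$. If $\mu_0^*=\gamma$, then $\mu_t-\gamma=e^{-t}(\mu_0-\gamma)$ by (\ref{odd}). All other solutions are slower by a definite amount, which depends neither on $p$ nor on $a$.

\begin{theorem}\label{T3}
If $\mu_0^*\ne\gamma$, then
\[
\limsup_{t\to\infty}\frac{t+\log K(\mu_t-\gamma)}{t^{2/3}(\log t)^{1/3}}\ \ge\ \Big(\frac{18}\pi\Big)^{1/3}.
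\]
There is a symmetric $\mu_0\ne\gamma$ for which equality holds, both for $K(\mu_t-\gamma)$ and for $\|\mu_t-\gamma\|$.
\end{theorem}

In particular, $K(\mu_t-\gamma)=O(e^{-t})$ if and only if $\mu_0^*=\gamma$.

\subsection{Comparison with earlier conditions}\label{s24}

\citet{BLR} write $1-\psi_0=(a+v_0^*(\xi))|\xi|^\a$ and assume that $v_0^*(\xi)\to0$ as $\xi\to0$. Under (\ref{mom}) one has $u_0=-|\xi|^\a v_0^*(\xi)+O(x^{2-\eps})$ on $[0,1]$, for every $\eps>0$. By ($F_1$), when $b<1/4$ the second condition in (iii) therefore reads
\[
\sup_{a|\xi|^\a\le1}|\xi|^\a\Big|E_t\sum_j|\beta_{j,t}|^\a\,v_0^*(\beta_{j,t}\xi)\Big|=O(r(t)).
\]
The leading term in their Theorem 2.4 is built from the same sum, with the absolute value inside. Their bound also contains a smoothing term proportional to $E_t\max_j|\beta_{j,t}|$. Theorem \ref{T1} shows that this term plays no role, and that keeping the cancellations in the sum makes the condition necessary as well. Their exponential bounds assume $v_0^*(\xi)=O(|\xi|^\delta)$, or tail conditions that imply it. This makes $Z$ holomorphic in a whole strip beyond $\re z=1$, whereas only a neighbourhood of one point matters.

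Our conditions do not force $\mu_0^*$ to lie in the domain of normal attraction. For instance, the datum
\begin{equation}\label{ex}
\psi_0(x)=e^{-x}\{1+\eps x\cos(\omega\log x)\},
\end{equation}
used to prove Theorem \ref{T2}(c), converges exponentially, although $(1-\psi_0(x))/x$ has no limit at $0$. This contradicts the necessity part of Theorem 1 of \citet{GR}. We do not use that theorem.

For sums of independent, identically distributed variables, necessary and sufficient conditions for a rate go back to \citet{Ibr}, and two-sided bounds for stable limits are due to \citet{Hall}. For the elastic equation ($p=0$), \citet{DGR} obtained the rate $e^{-t/4}$ in total variation under moment and smoothness assumptions. \citet{DR} proved a matching lower bound when the fourth cumulant of the even part is nonzero, and pointed out the barrier $e^{-t}$. We know of no earlier form of the correction to this barrier in Theorem \ref{T3}.

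\section{Estimates for the linearized and for the full equation}\label{s3}

The central result of this section is Proposition \ref{Pobs}. It turns a uniform bound on $u_t$ into a bound with a factor $x^\s$, with no loss in the rate. That factor is what makes the nonlinear terms negligible.

\subsection{The linearized equation}

\begin{lemma}\label{Lk}
In $\re z>0$, the function $\re k$ is positive and strictly decreasing in $|\im z|$, $k'$ does not vanish, and $k(z)\sim2(\pi z)^{-1/2}$ uniformly as $|z|\to\infty$. On $[0,\infty)$, $\la$ is strictly increasing and concave, with $\la(0)=-1$ and $\la(1)=0$, and
\begin{equation}\label{sub}
\la(i)+\la(j)\ge\la(i+j)\qquad(i,j\ge2).
\end{equation}
The sets $\Omega_b\cap\{\re z<\tau\}$, with $0\le b<1$ and $0<\tau\le\infty$, are bounded and connected.
\end{lemma}

{\it Proof.} Expanding $(1-y)^{-1/2}$ gives $k(z)=\sum_{n\ge0}c_n/(z+n+\frac12)$ with $c_n>0$. This proves the claims on $\re k$ and the monotonicity and concavity of $\la$. For nonreal $z$, the imaginary parts of all terms of $k'(z)$ have the same strict sign, so $k'(z)\ne0$. The asymptotic formula is Stirling's. By concavity, $\la(i)+\la(j)-\la(i+j)$ increases in $i$ and $j$, and it equals $3/64$ at $i=j=2$. Finally, each point of $\Omega_b$ is joined to the real axis by a vertical segment in $\Omega_b$, and $\Omega_b\cap\R$ is an interval. Boundedness follows from $k(z)\to0$. \fine

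If $r$ is a rate of order $b$, then $r(t)=O(e^{-(b-\eps)t})$ for every $\eps>0$. Moreover, (\ref{rate}) and the inequality $s^\kappa\le ys/2+Cy^{-\kappa/(1-\kappa)}$ give, for every $y>0$,
\begin{equation}\label{R}
e^{-(b+y)t}+\int_0^te^{-(b+y)(t-s)}r(s)\,ds+\int_t^\infty e^{(b-y)(s-t)}r(s)\,ds\le M(y)\,r(t),
\end{equation}
where $M(y)=C\exp(Cy^{-\kappa/(1-\kappa)})$. This $M$ is admissible in ($F_4$).

For continuous functions on $[0,1]$ and $\s\ge0$, put $|w|_\s=\sup_{0<x\le1}x^{-\s}|w(x)|$. Define
\[
Lw(x)=2E[w(Bx)],\qquad T_t=e^{t(L-1)},
\]
\[
(Jf)_t=\int_0^tT_{t-s}f_s\,ds,\qquad (If)_t=\int_0^te^{s-t}f_s\,ds .
\]
These operators preserve positivity, and $Lx^z=k(z)x^z$. Hence
\begin{equation}\label{basic}
|T_tw|_\s\le e^{-t\la(\s)}|w|_\s,\qquad |w\circ w'|_{\s+\s'}\le|w|_\s|w'|_{\s'} ,
\end{equation}
and the same holds with $[0,1]$ replaced by any interval $[0,x_0]$. Since $1+u_t$ solves the equation in ($F_1$),
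\begin{equation}\label{equ}
\partial_tu=(L-1)u+u\circ u,\qquad\text{that is,}\qquad u_t=T_tu_0+J(u\circ u)_t .
\end{equation}
On a bounded time interval, the Wild series with datum $1+\zeta u_0$ converges uniformly on $[0,1]$ for small complex $\zeta$. Its sum is $1+\sum_n\zeta^nu^{(n)}$. Comparing powers of $\zeta$ gives
\begin{equation}\label{rec}
u^{(1)}_t=T_tu_0,\qquad u^{(n)}=J\sum_{i+j=n}u^{(i)}\circ u^{(j)}\quad(n\ge2).
\end{equation}

We use the truncated Mellin transform $\hat w(z)=\int_0^1w(x)x^{-z-1}dx$. If $|w|_\tau<\infty$, it is holomorphic in $\re z<\tau$, and for $0<\re z<\tau$
\begin{equation}\label{mel}
\widehat{Lw}(z)=k(z)\hat w(z)-Rw(z),\qquad Rw(z):=2E\int_B^1\Big(\frac By\Big)^zw(y)\frac{dy}y .
\end{equation}
The function $Rw$ is holomorphic in the whole half-plane $\re z>0$, where
\begin{equation}\label{Rb}
|Rw(z)|\le2E[\log(1/B)]\,|w|_0\le3|w|_0 .
\end{equation}
Extend $w$ by zero to $(1,\infty)$. The full Mellin transform of $L^3w$ is then $k^3\hat w$, which is integrable on vertical lines by Lemma \ref{Lk}. So, for $0<\s<\tau$,
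\begin{equation}\label{inv}
L^3w(x)=\frac1{2\pi i}\int_{\re z=\s}x^zk(z)^3\hat w(z)\,dz\qquad(0<x\le1).
\end{equation}
To pass from $L^3w$ back to $w$, note that $w_t=T_tw_0+(Jf)_t$ is equivalent to $w=e^{-t}w_0+If+ILw$. Iteration gives
\begin{equation}\label{three}
w=\sum_{j=0}^2(IL)^j(e^{-t}w_0+If)+I^3L^3w .
\end{equation}
By (\ref{R}) with $y=1-b$, we have $e^{-t}=O(r)$, and $I$ preserves the bound $O(r)$.

\begin{proposition}\label{Pobs}
Let $r$ be a rate of order $b<1$, and let $0<\s<\tau<1$. Let $w_t=T_tw_0+(Jf)_t$, with $w_0$ and $f$ continuous. If $|w_0|_\tau<\infty$, $|f_t|_\tau=O(r)$ and $|w_t|_0=O(r)$, then $|w_t|_\s=O(r)$.
\end{proposition}

{\it Proof.} Fix $\tau'\in(\s,\tau)$ and work in the strip $0<\re z<\tau'$. By (\ref{mel}) and (\ref{Rb}),
\[
\partial_t\hat w_t=-\la\hat w_t+G_t,\qquad G_t:=\hat f_t-Rw_t,\qquad|G_t(z)|\le Cr(t).
\]
Integrating from $0$ to $t$ and using (\ref{R}), we obtain
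\begin{equation}\label{maj}
|\hat w_t(z)|\le C\,M(|\re\la(z)-b|)\,r(t)
\end{equation}
at the points where $\re\la(z)>b$.

Next, $|w_t|_\tau\le Ce^t$ and $|w_t|_0\le C$. Hence $|w_t|_{2z}\le Ce^{2zt/\tau}$ for real $z\in(0,\tau/2)$. Since $\la(0)=-1$, it follows that $e^{t\la(z)}\hat w_t(z)\to0$ for small $z>0$. For such $z$,
\begin{equation}\label{back}
\hat w_t(z)=-\int_t^\infty e^{(s-t)\la(z)}G_s(z)\,ds .
\end{equation}
Both sides are holomorphic in the connected set $\Omega_b\cap\{\re z<\tau'\}$, so (\ref{back}) holds there. By (\ref{R}), the bound (\ref{maj}) is therefore valid also where $\re\la(z)<b$.

The line $\re z=\s$ contains at most two points with $\re\la=b$. Near each of them $\la$ is a conformal coordinate, and ($F_4$) shows that the family $\hat w_t/r(t)$, $t\ge0$, is bounded in a neighbourhood of the point. On the rest of the line $|\re\la-b|$ is bounded below, because $\la\to1$ at infinity. Thus $\sup_{\re z=\s}|\hat w_t(z)|=O(r)$. Now (\ref{inv}) gives $|L^3w_t|_\s=O(r)$, and (\ref{three}) completes the proof. \fine

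\subsection{The nonlinear terms}

\begin{lemma}\label{Lext}
{\rm(a)} Let $0\le c\le1$ and $z\ge0$. If $|\psi_0(x)|\le e^{-cx}$ and $|d_0(x)|\le Ax^ze^{-cx}$ for all $x>0$, then $|d_t(x)|\le Ax^ze^{-cx-t\la(z)}$.

{\rm(b)} Let $r$ be a rate of order $b<1$, let $0\le\s\le1$, and let $\la(q)>b$. If $|d_t(x)|\le Cx^\s r(t)$ on some interval $(0,x_0]$, then $|d_t(x)|\le C'(x^\s+x^q)\,r(t)$ for all $x>0$.
\end{lemma}

{\it Proof.} (a) Telescope the difference $\prod_j\psi_0(m_jx)-\prod_je^{-m_jx}$ and use ($F_1$).

(b) We have $\partial_td+d=d\circ(\psi+e^{-x})$, so $|d|\le e^{-t}|d_0|+IL|d|$. The bounded function $D(t)=\sup_{x\ge x_0}x^{-q}|d_t(x)|$ therefore satisfies
\[
D(t)\le Ce^{-t}+\int_0^te^{s-t}\{k(q)D(s)+Cr(s)\}\,ds .
\]
By Gronwall's lemma and (\ref{R}), $D(t)\le Ce^{-t\la(q)}+C\int_0^te^{-(t-s)\la(q)}r(s)\,ds=O(r)$. \fine

Since $1-\cos y\le2|y|^{\a\tau}$, condition (\ref{mom}) implies $|d_0(x)|\le C_\tau x^\tau$ for all $x>0$ and $0<\tau<1$. The next lemma shows that (\ref{mom}) follows from convergence. Its test function is the usual subsolution for equations of Fisher--KPP type.

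\begin{lemma}\label{Lmom}
If $\mu_t\to\gamma$ weakly, then {\rm(\ref{mom})} holds and $\sup_t|u_t|_\tau<\infty$ for every $\tau\in(0,1)$.
\end{lemma}

{\it Proof.} Choose $\eta\in(0,1)$ with $c:=(1-\eta)k(\tau)-1>0$. The family $(\mu_t)$ is tight, so there is $x_0>0$ such that $w_t(x):=1-\psi_t(x_0x)$ lies in $[0,\eta]$ for all $x\le1$ and $t\ge0$. On $[0,1]$,
\[
\partial_tw=-w+Lw-w\circ w\ge-w+(1-\eta)Lw .
\]
For $\delta>0$ put $\chi(x)=(x^{-\tau}-\delta x^{-1})_+$ and $H(t)=\int_0^1w_t\chi\,dx/x$. The function $H$ is bounded, because $\chi$ vanishes near $0$. Since $k(1)=1\le k(\tau)$, Jensen's inequality gives $2E\chi(y/B)\ge k(\tau)\chi(y)$. Also $\chi(y/B)\le1$ for $y\ge B$. Hence
\[
\int_0^1(Lw_t)\chi\,\frac{dx}x=2E\int_0^Bw_t(y)\chi(y/B)\frac{dy}y\ge k(\tau)H(t)-3 .
\]
So $H'\ge cH-3$, and boundedness forces $H(t)\le3/c$ for all $t$. Letting $\delta\downarrow0$, we get $\sup_t\int_0^\infty(1-\psi_t)x^{-\tau-1}dx<\infty$. By ($F_2$) this means $\sup_t\int|v|^{\a\tau}d\mu_t<\infty$, and both claims follow. \fine

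\begin{proposition}\label{Pup}
Let $r$ be a rate of order $b<1$. If $|u_t|_0=O(r)$, then $\mu_t\to\gamma$ weakly, {\rm(\ref{mom})} holds, and $|u_t|_\s=O(r)$ for every $\s\in(0,1)$.
\end{proposition}

{\it Proof.} Lemma \ref{Lext}(b) with $\s=0$ gives $d_t\to0$ pointwise. With (\ref{odd}), this is weak convergence. By Lemma \ref{Lmom}, (\ref{mom}) holds and $|u_t\circ u_t|_\tau\le|u_t|_0|u_t|_\tau=O(r)$ for every $\tau<1$. Apply Proposition \ref{Pobs} to (\ref{equ}). \fine

\begin{proposition}\label{Plin}
Let $r$ be a rate of order $b<1/4$, and assume {\rm(\ref{mom})}. Then $|u_t|_0=O(r)$ if and only if $|T_tu_0|_0=O(r)$.
\end{proposition}

{\it Proof.} Choose $\s<1$ with $\la(2\s)>b$. For $x_0\in(0,1]$ put
\[
n(t)=\sup_{s\le t}\ \sup_{0<x\le x_0}\frac{|u_s(x)|}{x^\s r(s)} .
\]
By Lemma \ref{Lext}(a) with $c=0$ and by (\ref{equ}), $|u_t|_\s$ and $|\partial_tu_t|_\s$ are locally bounded. So $n$ is finite and continuous. Since $r$ is bounded, (\ref{basic}) and (\ref{R}) give
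\begin{equation}\label{quad}
|J(u\circ u)_t(x)|\le C_1\,n(t)^2x^{2\s}r(t)\qquad(x\le x_0),
\end{equation}
with $C_1$ independent of $x_0$.

If $|u_t|_0=O(r)$, take $x_0=1$. Then $n$ is bounded by Proposition \ref{Pup}, and (\ref{equ}) and (\ref{quad}) give $|T_tu_0|_0=O(r)$.

Conversely, if $|T_tu_0|_0=O(r)$, then $|T_tu_0|_\s\le Ar(t)$ for some $A>0$, by Proposition \ref{Pobs}. Hence $n(0)\le A$ and $n\le A+C_1x_0^\s n^2$. Choose $x_0$ with $4AC_1x_0^\s<1$. Then $n$ never takes the value $2A$, so $n<2A$ by continuity. Lemma \ref{Lext}(b) extends the bound to $[0,1]$. \fine

For $\s\ge1$ and $\beta\ge0$, write $w\in\CE(\s,\beta)$ if $\sup_{t\ge0}e^{(\beta-\eps)t}|w_t|_{\s-\eps}<\infty$ for every $\eps\in(0,1)$. By (\ref{basic}) and the continuity of $\la$,
\begin{equation}\label{calc}
\CE(\s,\beta)\circ\CE(\s',\beta')\subset\CE(\s+\s',\beta+\beta'),\qquad J\CE(\s,\beta)\subset\CE(\s,\beta\wedge\la(\s)).
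\end{equation}
In particular, (\ref{mom}) and (\ref{rec}) imply $u^{(n)}\in\CE(n,0)$ for all $n$.

\begin{proposition}\label{Prem}
If $|u_t|_0=O(e^{-\beta't})$ for all $\beta'<\beta$, where $0<\beta<1$, then for every $N\ge1$
\[
u-U_N\in\CE\big(N+1,\ 2\beta\wedge\la(N+1)\big).
\]
\end{proposition}

{\it Proof.} Put $\rho_0=u$ and $\rho_N=u-U_N$. By Proposition \ref{Pup}, $\rho_0\in\CE(1,\beta)$. Subtracting (\ref{rec}) from (\ref{equ}), and using $u^{(i)}=\rho_{i-1}-\rho_i$, we find
\[
\rho_N=J\Big[\rho_{N-1}\circ\rho_0+\sum_{i=1}^{N-1}(\rho_{i-1}-\rho_i)\circ\rho_{N-i}\Big].
\]
For $N=1$ the claim follows from (\ref{calc}). Let $N\ge2$ and argue by induction. Each term in the bracket is $\pm\rho_i\circ\rho_j$ with $i,j\le N-1\le i+j$. It lies in $\CE(N+1,\beta_{ij})$, where, by (\ref{sub}),
\[
\beta_{ij}\ge2\beta\wedge\{\la(i+1)+\la(j+1)\}\ge2\beta\wedge\la(N+1)\qquad(i,j\ge1),
\]
\[
\beta_{0,N-1}=\beta_{N-1,0}=\beta+\{2\beta\wedge\la(N)\}\ge2\beta\wedge2\la(N)\ge2\beta\wedge\la(N+1).
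\]
Applying $J$ and (\ref{calc}) finishes the induction. \fine

\subsection{Passage between distances}

Here we use the regularizing effect of the average over $\theta$. The ideas are familiar ones. Compactness of a gain operator goes back to \citet{Lions}, its splitting into a smooth and a small part is standard in kinetic theory, and ($F_3$) was applied to Kac's equation by \citet{DGR}.

\begin{lemma}\label{Ltv}
If $\mu_t\to\gamma$ weakly, then $\|\mu_t-\gamma\|\to0$.
\end{lemma}

{\it Proof.} Let $|v|\ne|w|$. The function $\theta\mapsto c(\theta)v+s(\theta)w$ is analytic and nonconstant on each open quadrant. So $[0,2\pi)$ is covered, up to an arbitrarily small measure, by finitely many disjoint compact intervals inside the quadrants on which its derivative does not vanish. On such an interval the image of Lebesgue measure has a density. By the change of variable formula and Scheff\'e's lemma, this density depends continuously in $L^1$ on the parameters near $(v,w)$. Hence $(v,w)\mapsto Q(\delta_v,\delta_w)$ is continuous in total variation at $\gamma\otimes\gamma$-almost every point.

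Given $t_n\to\infty$, take random pairs $(V_n,W_n)\to(V,W)$ almost surely, with laws $\mu_{t_n}\otimes\mu_{t_n}$ and $\gamma\otimes\gamma$. By dominated convergence,
\[
\|Q(\mu_{t_n},\mu_{t_n})-\gamma\|\le E\|Q(\delta_{V_n},\delta_{W_n})-Q(\delta_V,\delta_W)\|\to0 .
\]
The claim follows from $\mu_t=e^{-t}\mu_0+\int_0^te^{s-t}Q(\mu_s,\mu_s)\,ds$. \fine

Put $\Delta_t=\mu_t^*-\gamma$. Then $K(\Delta_t)\le K(\mu_t-\gamma)$ and $\sup_x|d_t(x)|\le\|\Delta_t\|\le\|\mu_t-\gamma\|$. Given $0<\s\le q$, consider the two pairs of functions
\begin{align}
n(t)&=\sup_{x>0}|d_t(x)|,& S(t)&=K(\Delta_t);\label{pair1}\\
n(t)&=\|\Delta_t\|,& S(t)&=\sup_{x>0}\frac{|d_t(x)|}{x^\s+x^q}.\label{pair2}
\end{align}

\begin{proposition}\label{Pdist}
Let $\mu_t\to\gamma$ weakly. For either pair, the following statements hold.

{\rm(a)} If $S=O(r)$ for a rate $r$ of order $b<1$, then $n=O(r)$.

{\rm(b)} If $\int_0^\infty n\,dt<\infty$, then $n(t)\le C(1+t)^Ce^{-t}\big(1+\sup_{s\le t}e^sS(s)\big)$.
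\end{proposition}

{\it Proof.} We have $\partial_t\Delta+\Delta=2Q(\Delta,\gamma)+Q(\Delta,\Delta)$. Moreover,
\[
2Q(\Delta,\gamma)=\int_0^1\varpi(y)\,\Delta^{[y]}*\gamma^{[1-y]}\,dy,\qquad\varpi(y)=\frac2{\pi\sqrt{y(1-y)}},
\]
where $[y]$ denotes dilation by $y^{1/\a}$. For $0<\eta\le1$, multiply $\varpi$ by a smooth cutoff to obtain a function $\varpi_\eta$ with these properties: $0\le\varpi_\eta\le\varpi$, its support lies in $[\eta^2/8,1-\eta^2/8]$, $\int(\varpi-\varpi_\eta)\le C\eta$, and each of its derivatives is bounded by a constant times a power of $1/\eta$.

In the norm that defines $n$, the term $Q(\Delta,\Delta)$ is at most $n^2$, and the contribution of $\varpi-\varpi_\eta$ is at most $C\eta n$. The contribution of $\varpi_\eta$ has Fourier transform
\[
D(x)=\int_0^1A(y,x)\,d_t(yx)\,dy,\qquad A(y,x)=\varpi_\eta(y)e^{-(1-y)x}.
\]
For fixed $i,j,l$ one has $|\partial_y^i\partial_x^jA|\le C\eta^{-P}(1+x)^{-l}$. Here and below, $C$ and $P$ do not depend on $\eta$. We show that this contribution has norm at most $C\eta^{-P}S(t)$.

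For (\ref{pair1}), write $D(x)=\int\chi(\xi v)\,\Delta_t(dv)$ with $\chi(\zeta)=\int A(y,x)\cos(y^{1/\a}\zeta)\,dy$. Two integrations by parts in the variable $y^{1/\a}$ give $|\chi'(\zeta)|\le C\eta^{-P}(1+\zeta^2)^{-1}$, uniformly in $x$. An integration by parts in $v$ then gives $|D(x)|\le C\eta^{-P}K(\Delta_t)$.

For (\ref{pair2}), take $yx$ as the integration variable before differentiating. This shows that
\[
xD'(x)=\int_0^1(x\partial_xA-y\partial_yA-A)(y,x)\,d_t(yx)\,dy .
\]
Hence $|D|+x|D'|\le C\eta^{-P}S(t)\min(x^\s,x^{-\s})$. Split $D(a|\xi|^\a)$ by a smooth dyadic partition of unity. By ($F_3$), the piece supported in $|\xi|\asymp2^j$ is the transform of a function with $L^1$ norm at most $C\eta^{-P}S(t)2^{-\a\s|j|}$. Summing over $j\in\mathbb Z$ gives the bound.

In both cases we have proved
\[
n(t)\le2e^{-t}+\int_0^te^{s-t}\big\{(C\eta+n(s))\,n(s)+C\eta^{-P}S(s)\big\}\,ds .
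\]
With $W(s,t)=\exp\{-(1-C\eta)(t-s)+\int_s^tn\}$, Gronwall's lemma yields
\[
n(t)\le2W(0,t)+C\eta^{-P}\int_0^tW(s,t)S(s)\,ds .
\]
By Lemma \ref{Ltv}, $n\to0$, so $\int_s^tn\le C_\eta+\eta(t-s)$. Taking $\eta$ small and using (\ref{R}) proves (a). Taking $\eta=1/(1+t)$ proves (b). \fine

\section{Appendix}

\noindent{\bf Proof of Theorem \ref{T1}.} We show that each statement is equivalent to
\[
\text{(iv)}\qquad |u_t|_0=O(r).
\]
Clearly (ii) implies (i). Statement (i) implies weak convergence, and then (iv) by Proposition \ref{Pdist}(a) for the pair (\ref{pair1}). If (iv) holds, Proposition \ref{Pup} and Lemma \ref{Lext}(b) give $|d_t(x)|\le C(x^{1/2}+x^q)r(t)$ for large $q$. Then (ii) follows from Proposition \ref{Pdist}(a) for the pair (\ref{pair2}) and from (\ref{odd}).

It remains to compare (iii) and (iv). Both imply (\ref{mom}). If $b<1/4$, they are equivalent by Proposition \ref{Plin}. Let $b\ge1/4$.

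If (iv) holds, apply Proposition \ref{Prem} with $\beta=b$. Since $2b\wedge\la(N+1)>b$, we get $|u_t-U_{N,t}|_0=O(r)$, which gives (iii).

Assume (iii). We first obtain some exponential decay. Since $U_N-u^{(1)}\in\CE(2,0)$, for every $\eps>0$
\[
|T_tu_0(x)|\le C(e^{-t/5}+x^{3/2}e^{\eps t})\qquad(x\le1).
\]
Applying the positive operator $T_{t/10}$ gives
\[
|T_{11t/10}u_0|_0\le C\big(e^{-t/10}+e^{\eps t-\la(3/2)t/10}\big).
\]
For small $\eps$ this decays exponentially. By Proposition \ref{Plin}, $|u_t|_0=O(e^{-\beta t})$ for some $\beta\in(0,b)$.

For any $\beta\in(0,b)$ with this property, Proposition \ref{Prem} and (iii) give
\[
|u_t|_0\le Cr(t)+C_\eps\exp\big\{-\big([2\beta\wedge\la(N+1)]-\eps\big)t\big\}.
\]
If $2\beta>b$, this is (iv). Otherwise it shows that $\beta$ may be replaced by $3\beta/2$. After finitely many steps we reach $2\beta>b$. \fine

\noindent{\bf Proof of Theorem \ref{T2}.} By Theorem \ref{T1}, $\Lambda>0$ implies (\ref{mom}), so we may assume (\ref{mom}). By ($F_2$), for $0<\re z<1$,
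\begin{equation}\label{Zid}
\int_0^\infty d_0(x)x^{-z-1}dx=-\frac{\pi\a\,a^{-z}}{2\,\Gamma(1+\a z)}\,Z(z).
\end{equation}
The difference between $\hat u_0(z)$ and the left side is
\[
\int_0^1(e^x-1)d_0(x)x^{-z-1}dx-\int_1^\infty d_0(x)x^{-z-1}dx .
\]
It is holomorphic in the strip $0<\re z<2$. This strip contains $\Omega_{1/4}$, because $\re\la(z)\ge\la(\re z)$. So in (a) and (b) we may replace $Z$ by $\hat u_0$.

(b) Put $w_t=T_tu_0$. By Theorem \ref{T1}, $\Lambda\ge b$ if and only if $|w_t|_0=O(e^{-\beta t})$ for all $\beta\in(0,b)$. If this holds, then (\ref{back}) with $t=0$ and $f=0$ gives
\[
\hat u_0(z)=\int_0^\infty e^{s\la(z)}Rw_s(z)\,ds
\]
for small $z>0$. By (\ref{Rb}), the right side is holomorphic in $\Omega_b$.

Conversely, let $\hat u_0$ extend to $\Omega_b$, and let $0<\beta<b$. By Lemma \ref{Lk}, the set $\{\re z\ge1/2,\ \re\la(z)\le\beta\}$ is a compact subset of $\Omega_b$. Its boundary consists of a segment of the line $\re z=1/2$ and a regular analytic arc on which $\re\la=\beta$. The full Mellin transform of $L^3T_t(u_0\mathbf 1_{[0,1]})$ is $k^3e^{-t\la}\hat u_0$. So, as in (\ref{inv}),
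\[
L^3w_t(x)=\frac1{2\pi i}\int_{\re z=1/2}x^zk(z)^3e^{-t\la(z)}\hat u_0(z)\,dz\qquad(0<x\le1).
\]
By Cauchy's theorem we may replace the segment by the arc. On the new contour $\re\la\ge\beta$, $|x^z|\le1$, $\hat u_0$ is bounded and $k^3$ is integrable. Hence $|L^3w_t|_0=O(e^{-\beta t})$, and (\ref{three}) gives the same bound for $|w_t|_0$.

(a) Every $\Omega_b$ with $b>0$ is a neighbourhood of $1$. As $b\downarrow0$, the compact sets $\{\re z\ge1,\ \re\la(z)\le b\}$ decrease to $\{1\}$. So (a) follows from (b).

(c) Consider (\ref{ex}). Take $\omega$ so large that $\re\la(z)>\max(b,3/4)$ whenever $\re z>0$ and $|\im z|\ge\omega$. As a function of $\xi$, $e^{-x}x\cos(\omega\log x)$ is real, even and smooth off the origin. It decays rapidly at infinity with all its derivatives, and its $j$-th derivative is $O(|\xi|^{\a-j})$. Cut it off smoothly at $|\xi|\asymp1/|v|$ and integrate the outer part by parts four times. This shows that its inverse Fourier transform is $O((1+|v|)^{-1-\a})$. By ($F_2$), (\ref{ex}) is the transform of a symmetric probability density when $\eps>0$ is small.

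The left side of (\ref{Zid}) is now $\frac\eps2\{\Gamma(1+i\omega-z)+\Gamma(1-i\omega-z)\}$. Its poles lie on $|\im z|=\omega$. Hence $Z$ extends to $\Omega_b$, and $\Lambda\ge1/4$ by (b).

With $z_\pm=1\pm i\omega$ we have $u^{(1)}_t=\frac\eps2\sum_\pm x^{z_\pm}e^{-t\la(z_\pm)}$. Moreover,
\[
x^{z_+}\circ x^{z_-}=\frac{|\Gamma(\frac32+i\omega)|^2}{2\pi}\,x^2 ,
\]
while $x^{z_\pm}\circ x^{z_\pm}$ is a multiple of $x^{2z_\pm}$. By (\ref{rec}), on $[0,1]$,
\[
U_{2,t}(x)=\frac{\eps^2|\Gamma(\frac32+i\omega)|^2}{4\pi}\,x^2\int_0^te^{-(t-s)/4-2s\re\la(z_+)}\,ds+O(e^{-3t/4}).
\]
So $e^{t/4}U_{2,t}(1)$ has a positive limit. Theorem \ref{T1}, applied to $r(t)=e^{-\beta t}$ with $1/4<\beta<3/8$, shows that $\Lambda\le1/4$. \fine

\noindent{\bf Proof of Theorem \ref{T3}.} Put $\ell(t)=(18\pi^{-1}t^2\log(e+t))^{1/3}$. Suppose that the asserted inequality fails. In Steps 1--3 we prove that $u_0=0$, that is, $\mu_0^*=\gamma$.

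\smallskip
{\it Step 1: decay of $u$.} Theorem \ref{T1} and Proposition \ref{Pup} apply with $r(t)=e^{-3t/4}$. They give $|d_t(x)|\le Ce^{-3t/4}(x\wedge1)^{1/2}$ for all $x>0$. With $f_t=u_t\circ u_t=e^x(d_t\circ d_t)$, we obtain
\begin{equation}\label{uf}
|u_t(x)|\le Ce^{x-3t/4}(x\wedge1)^{1/2},\qquad|f_t(x)|\le Ce^{x-3t/2}(x\wedge1).
\end{equation}
By Proposition \ref{Pdist}(b) for the pair (\ref{pair1}), there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{fast}
|u_t(x)|\le C\exp\{x-t+\vartheta\ell(t)\}\qquad(x,t\ge0).
\end{equation}

We shall need the integral $\Theta(y)=\int_0^\infty e^{\vartheta\ell(t)-ty}dt$ for small $y>0$. Fix $\delta>0$. For $t\ge y^{-3-\delta}$ we have $\ell(t)\le ty/2$, so this range contributes at most $2/y$. For smaller $t$ we have $\log(e+t)\le(3+2\delta)\log(1/y)$, and we use $\sup_t(At^{2/3}-ty)=4A^3/(27y^2)$. Since $\delta$ is arbitrary,
\begin{equation}\label{Theta}
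\log\Theta(y)\le\Big(\frac{8\vartheta^3}\pi+o(1)\Big)\frac{\log(1/y)}{y^2}\qquad(y\downarrow0).
\end{equation}

\smallskip
{\it Step 2: a bounded holomorphic function.} For $Y\ge1$ put $u_t^Y(x)=u_t(Yx)$ and $f_t^Y(x)=f_t(Yx)$. Since $L$ commutes with dilations, (\ref{equ}) and (\ref{mel}) give
\begin{equation}\label{ode}
\partial_t\big(e^{t\la}\hat u_t^Y\big)=e^{t\la}\big(\hat f_t^Y-Ru_t^Y\big)\qquad(0<\re z<1/2).
\end{equation}
Define
\[
H_Y(z)=\int_0^\infty e^{t\la(z)}Ru_t^Y(z)\,dt .
\]
By (\ref{Rb}) and (\ref{fast}), $H_Y$ is holomorphic in $\re z>0$ and
\begin{equation}\label{HY}
|H_Y(z)|\le Ce^Y\Theta(\re k(z)),
\end{equation}
with $C$ independent of $Y$. For real $z\in(0,1/2)$ we have $\la(z)<0$, so we may integrate (\ref{ode}) over $t\in(0,\infty)$. By (\ref{uf}) and analytic continuation, the result holds in the whole strip:
\begin{equation}\label{HY2}
H_Y=\hat u_0^Y+\int_0^\infty e^{t\la}\hat f_t^Y\,dt\qquad(0<\re z<1/2).
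\end{equation}
In particular, $H_Y$ is bounded on the line $\re z=1/4$.

For $X\ge Y$, formula (\ref{HY2}) gives
\[
Y^{-z}H_Y(z)=X^{-z}H_X(z)-\int_Y^X\Big(u_0(x)+\int_0^\infty e^{t\la(z)}f_t(x)\,dt\Big)x^{-z-1}dx ,
\]
and this identity extends analytically to $\re z>0$. Let $z\ge2Y$ be real and take $X=z/2$. The bracket is at most $Ce^x$ in modulus, and $e^xx^{-z/2}$ decreases on $[Y,X]$. So the integral term is bounded by $Ce^YY^{-z}$. Since $k(z)^2\sim4/(\pi z)$, (\ref{Theta}) and (\ref{HY}) give
\[
X^{-z}|H_X(z)|\le\exp\{-(1-\vartheta^3+o(1))\,z\log z\}\qquad(z\to\infty).
\]
As $\vartheta<1$, it follows that $H_Y$ is bounded on the half-line $[1/4,\infty)$.

By Lemma \ref{Lk}, $\re k(z)\ge c|z|^{-1/2}$ in $\re z\ge1/4$. So $|H_Y(z)|\le C_Y\exp\{C|z|\log(2+|z|)\}$ there. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants with vertex $1/4$, shows that $H_Y$ is bounded in $\re z\ge1/4$.

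\smallskip
{\it Step 3: uniqueness.} From (\ref{ode}) and (\ref{HY2}), on the line $\re z=1/4$,
\[
\hat u_t^Y=\Pi_t-\int_t^\infty e^{(s-t)\la}\hat f_s^Y\,ds,\qquad
\Pi_t:=e^{-t\la}H_Y-\int_0^te^{(s-t)\la}Ru_s^Y\,ds .
\]
Put $\|w\|_*^2=\int_0^1|w|^2x^{-3/2}dx$. By Plancherel's theorem, $\|w\|_*$ is a fixed multiple of the $L^2$ norm of $\hat w$ on this line. By (\ref{uf}) and $\re\la<1$, both $\hat u_t^Y$ and the integral over $(t,\infty)$ are in $L^2$ of the line. Hence so is $\Pi_t$.

The function $\Pi_t$ is also bounded and holomorphic in $\re z\ge1/4$, so it belongs to the Hardy space $H^2$ of that half-plane. On the other hand, $\hat u_t^Y$ belongs to $H^2$ of the half-plane $\re z<1/4$. By the Paley--Wiener theorem these two spaces are orthogonal. Therefore
\[
\|u_t^Y\|_*\le\int_t^\infty e^{s-t}\|f_s^Y\|_*\,ds .
\]
Since $\|w(y\,\cdot)\|_*\le\|w\|_*$ for $0<y\le1$, we have
\[
\|f_s^Y\|_*\le|u_s^Y|_0\,\|u_s^Y\|_*\le C_Ye^{-3s/4}\|u_s^Y\|_* .
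\]
The function $g(t)=\int_t^\infty e^{s/4}\|u_s^Y\|_*\,ds$ is finite by (\ref{uf}) and tends to $0$. The last two displays give $-g'\le C_Ye^{-3t/4}g$. Thus $g(0)\le e^{4C_Y/3}g(t)\to0$, so $g\equiv0$. By continuity, $u_0=0$ on $[0,Y]$. Since $Y$ is arbitrary, $\mu_0^*=\gamma$. This proves the inequality.

\smallskip
{\it Step 4: equality.} Let $\psi_0=e^{-x}+\eps\chi(x)$, where $\chi\ne0$ is real, smooth and compactly supported in $(1,2)$. The inverse Fourier transform of $\chi(a|\xi|^\a)$ is a Schwartz function. So, for small $\eps>0$, ($F_2$) shows that $\psi_0$ is the transform of a symmetric probability density, and also $|\psi_0|\le e^{-x/2}$.

We have $|d_0(x)|\le Ax^ze^{-x/2}$ for all $z\ge1$, with $A$ independent of $z$. By Lemma \ref{Lext}(a),
\[
\sup_{x>0}\frac{|d_t(x)|}x\le A(2z)^ze^{-t+tk(z)}\qquad(z\ge1).
\]
Use Proposition \ref{Pdist} for the pair (\ref{pair2}) with $\s=q=1$. Part (a), with $z=2$, shows that $\|\mu_t-\gamma\|$ is integrable in $t$. Part (b) then gives
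\[
\|\mu_t-\gamma\|\le C(1+t)^C\exp\{-t+z\log(2z)+tk(z)\}\qquad(z\ge1),
\]
with $C$ independent of $z$. For large $t$, put $h=\frac23\log t$ and $z=(t/(\sqrt\pi\,h))^{2/3}$. Then $z\log(2z)\sim zh$ and $tk(z)\sim2zh$, while $3zh=(18t^2\log t/\pi)^{1/3}$. Hence
\[
K(\mu_t-\gamma)\le\|\mu_t-\gamma\|\le\exp\{-t+(1+o(1))\ell(t)\}.
\]
Together with the inequality already proved, this gives equality for both distances. \fine

\begin{thebibliography}{99}

\bibitem[Bassetti and Ladelli(2023)]{BL}
Bassetti, F. and Ladelli, L. (2023). Central limit theorem in uniform metrics for generalized Kac equations. \textit{Stochastic Process. Appl.} {\bf 166}.

\bibitem[Bassetti, Ladelli and Matthes(2011)]{BLM}
Bassetti, F., Ladelli, L. and Matthes, D. (2011). Central limit theorem for a class of one-dimensional kinetic equations. \textit{Probab. Theory Related Fields} {\bf 150} 77--109.

\bibitem[Bassetti, Ladelli and Regazzini(2008)]{BLR}
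Bassetti, F., Ladelli, L. and Regazzini, E. (2008). Probabilistic study of the speed of approach to equilibrium for an inelastic Kac model. arXiv:0805.3508.

\bibitem[Bassetti and Perversi(2013)]{BP}
Bassetti, F. and Perversi, E. (2013). Speed of convergence to equilibrium in Wasserstein metrics for Kac-like kinetic equations. \textit{Electron. J. Probab.} {\bf 18}. arXiv:1205.3690.

\bibitem[Dolera, Gabetta and Regazzini(2009)]{DGR}
Dolera, E., Gabetta, E. and Regazzini, E. (2009). Reaching the best possible rate of convergence to equilibrium for solutions of Kac's equation via central limit theorem. \textit{Ann. Appl. Probab.} {\bf 19} 186--209.

\bibitem[Dolera and Regazzini(2010)]{DR}
Dolera, E. and Regazzini, E. (2010). The role of the central limit theorem in discovering sharp rates of convergence to equilibrium for the solution of the Kac equation. \textit{Ann. Appl. Probab.} {\bf 20} 430--461.

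\bibitem[Gabetta and Regazzini(2012)]{GR}
Gabetta, E. and Regazzini, E. (2012). Complete characterization of convergence to equilibrium for an inelastic Kac model. \textit{J. Stat. Phys.} {\bf 147} 1007--1019.

\bibitem[Hall(1981)]{Hall}
Hall, P. (1981). Two-sided bounds on the rate of convergence to a stable law. \textit{Z. Wahrsch. Verw. Gebiete} {\bf 57} 349--364.

\bibitem[Ibragimov(1966)]{Ibr}
Ibragimov, I.~A. (1966). On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables. \textit{Theory Probab. Appl.} {\bf 11} 559--579.

\bibitem[Levinson(1940)]{Lev}
Levinson, N. (1940). \textit{Gap and Density Theorems}. Amer. Math. Soc., New York.

\bibitem[Lions(1994)]{Lions}
Lions, P.-L. (1994). Compactness in Boltzmann's equation via Fourier integral operators and applications, I. \textit{J. Math. Kyoto Univ.} {\bf 34} 391--427.

\bibitem[Logunov(2014)]{Log}
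Logunov, A. (2014). On the higher-dimensional harmonic analog of the Levinson log log theorem. arXiv:1407.4934.

\bibitem[McKean(1966)]{McKean}
McKean, Jr., H.~P. (1966). Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \textit{Arch. Rational Mech. Anal.} {\bf 21} 343--367.

\bibitem[Pulvirenti and Toscani(2004)]{PT}
Pulvirenti, A. and Toscani, G. (2004). Asymptotic properties of the inelastic Kac model. \textit{J. Statist. Phys.} {\bf 114} 1453--1480.

\bibitem[Wild(1951)]{Wild}
Wild, E. (1951). On Boltzmann's equation in the kinetic theory of gases. \textit{Proc. Cambridge Philos. Soc.} {\bf 47} 602--609.

\end{thebibliography}

\end{document}
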